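\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\title{Dynamic Unit-Disk Range Reporting without Shallow Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic \emph{unit-disk range reporting}, a set $P$ of $n$ points in the plane undergoes insertions and deletions, and a query asks for the $k$ points of $P$ in a given disk of radius $1$. Wang and Zhao (STACS 2025) obtained $O(\log n+k)$ query time with $O(n\log n)$ space, $O(\log^{3+\epsilon}n)$ amortized insertion time, and $O(\log^{5+\epsilon}n)$ amortized deletion time. Their proof develops shallow cuttings for circular arcs and combines them with Chan's framework for dynamic convex hulls in 3D, partition trees, and heap selection. We give a short, self-contained proof that uses none of these tools. It gives the same deterministic time bounds and lowers the space to $O(n(\log\log n)^{O(1)})$. The data structure is a B-tree whose nodes record which child has the lowest $b$-level, for a single value of $b$, together with short lists of exceptions.
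\end{abstract}

\section{Introduction}\label{sec:intro}

Finding all points within a fixed distance of a query point is a classical range searching problem. After scaling, it becomes \emph{unit-disk range reporting} (UDRR): store a set $P$ of $n$ points in the plane so that the points in a query disk of radius $1$ can be listed quickly. Throughout, $k$ is the number of points listed and $\epsilon>0$ is any fixed constant.

For a static set, Chazelle and Edelsbrunner~\cite{CE85} achieved $O(n)$ space and $O(\log n+k)$ query time. The halfspace reporting structure of Afshani and Chan~\cite{AC09}, built with the algorithm of Chan and Tsakalidis~\cite{CT16}, gives these bounds after $O(n\log n)$ deterministic preprocessing time.

For a dynamic set, Chan~\cite{Chan12} used his framework for 3D convex hulls~\cite{Chan10} to obtain polylogarithmic update time, with query time $O(\log n+k)$ for halfplanes and $O(\log^2n/\log\log n+k)$ for arbitrary disks. Building on refinements of that framework~\cite{Chan20,KMRSS20}, de Berg and Staals~\cite{BS23} obtained the latter query time with $O(n\log n)$ space and amortized times $O(\log^{3+\epsilon}n)$ per insertion and $O(\log^{5+\epsilon}n)$ per deletion. Wang and Zhao~\cite{WZ25} then reduced the query time for unit disks to $O(\log n+k)$, at no cost in the other bounds.

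To our knowledge, theirs is the only proof of this theorem. It maintains a dynamic grid and designs a shallow cutting algorithm for circular arcs. It then adapts Chan's framework, with two auxiliary deletion-only structures (one based on partition trees) and the heap selection technique of~\cite{BS23}.

\paragraph{Our result.}
We give an elementary proof of the main theorem of~\cite{WZ25}, with the same time bounds and with $O(n(\log\log n)^{13})$ space (Theorem~\ref{thm:main}). The structure is deterministic, and its query bound holds in the worst case. The only tools taken for granted are balanced search trees, sorting, and binary search.

\paragraph{Our approach.}
As in~\cite{WZ25}, we localize the problem and reduce it to reporting the arcs below a query point. We keep the arcs in a B-tree, ordered by the $x$-coordinates of their centers. The \emph{$b$-level} of a set of arcs is the height of its $b$-th lowest arc, as a function of the abscissa; we take $b$ slightly larger than $\log^2n$.

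Among the children of a node, each has the lowest $b$-level on at most one interval. On that interval, each sibling has fewer than $b$ arcs that dip below this level, and we store these exceptional arcs in a list. A query first searches the child with the lowest level. If it finds fewer than $b$ arcs there, all remaining answers at the node are in the list. Otherwise, it has found enough output to pay for searching the other children. The lists have polylogarithmic size, so we can afford to rebuild a list's search structure whenever the list changes.

Several ingredients are borrowed. The tree extends the structure of Overmars and van Leeuwen~\cite{OvL81} from lower envelopes to $b$-levels; Agarwal, Cohen, Halperin, and Mulzer~\cite{ACHM19} adapted that structure to envelopes of pseudo-lines. The single crossing of the levels of two slope-separated sets of lines underlies Megiddo's ham-sandwich algorithm~\cite{Meg85}, and we locate such crossings by his parametric search~\cite{Meg83}. Charging search time to the output is Chazelle's filtering search~\cite{Cha86}. Polylogarithmic branching and bootstrapping appear in Chan's work on dynamic hulls~\cite{Chan01,Chan12}, and global rebuilding is standard~\cite{Ove83}. Our contribution is the tree of exception lists and its query rule, which replace the shallow cutting machinery.

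\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and divides $P$ into groups. Section~\ref{sec:main} derives the theorem from a lemma about curves. Section~\ref{sec:curves} proves that lemma, using a subroutine given in Section~\ref{sec:refresh}. Section~\ref{sec:conclusion} notes two further consequences.

\section{Preliminaries}\label{sec:pre}

We write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and $D_q$ for the closed unit disk with center $q$. We let $\log z$ stand for $\log_2\max\{z,2\}$. The model is the real RAM with square roots. We need neither the floor function nor general position.

\subsection{Ordered families of curves}

\begin{definition}[Ordered family]
Let $I=[\alpha,\beta]$ with $\alpha<\beta$. An \emph{ordered family} is a set of continuous functions $I\to\mathbb R$, called \emph{curves}, with a total order $\prec$ such that, whenever $f\prec g$, the difference $f-g$ is nondecreasing and has at most one zero. This zero is the \emph{crossing} of $f$ and $g$.
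\end{definition}

We assume that $O(1)$ time suffices to evaluate a curve, to compare two curves by $\prec$, and to find their crossing or decide that there is none.

\subsection{Grouping the points of $P$}

\begin{lemma}\label{lem:groups}
With $O(n)$ space and $O(\log n)$ time per update, we can maintain a partition of $P$ into nonempty \emph{groups} with the following properties.
\begin{enumerate}
\item Each group has a fixed \emph{center} within $L_\infty$-distance $1/8$ of all its points, and no point changes its group.
\item Given $q$, we can find in $O(\log n)$ time $O(1)$ groups whose union contains $P\cap D_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep a set of numbers, called \emph{$x$-anchors}, any two of which differ by more than $1/8$. A new point $p$ is assigned to an $x$-anchor within $1/8$ of $x(p)$. If there is none, we first make $x(p)$ an anchor. An anchor is discarded when no point is assigned to it. We treat $y$-coordinates in the same way.

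Points with the same pair of anchors form a group, and this pair is its center. The anchors, the centers, and the points (with pointers to their groups) are kept in balanced search trees. The anchors of a point in $D_q$ are within $9/8$ of $x(q)$ and $y(q)$, respectively. There are $O(1)$ such anchors, and we look up every pair.
\end{proof}

\section{Dynamic range reporting}\label{sec:main}

Within a group, UDRR reduces to the following problem.

\begin{problem}[Curve reporting]
Store a set $S$ of curves from an ordered family so that, given $(t,y)\in I\times\mathbb R$, we can report all $f\in S$ with $f(t)\le y$. We call these curves the \emph{answers} to the query.
\end{problem}

\begin{lemma}\label{lem:curves}
Curve reporting on a dynamic set of $n$ curves can be solved with $O(n(\log\log n)^{13})$ space, $O(\log^{3+\epsilon}n)$ amortized insertion time, $O(\log^{5+\epsilon}n)$ amortized deletion time, and $O(\log n+k)$ query time.
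\end{lemma}

We postpone the proof to Section~\ref{sec:curves} and first deduce the main theorem.

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, dynamic UDRR has a deterministic data structure with $O(\log^{3+\epsilon}n)$ amortized insertion time, $O(\log^{5+\epsilon}n)$ amortized deletion time, and $O(\log n+k)$ worst-case query time. Its space is $O(n(\log\log n)^{13})$, and in particular $O(n\log n)$. Here $n$ is the current number of points and $k$ is the output size.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:groups}, an update concerns one group and a query concerns $O(1)$ groups. It therefore suffices to handle a single group $Q$, whose center we take as the origin. We keep four copies of the structure below, one for each rotation by a multiple of $90^\circ$. This lets us assume that the query center $q$ satisfies $y(q)\le-|x(q)|$.

\smallskip\noindent\textbf{Updates.}
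Let $I=[-7/8,7/8]$. Each point $p\in[-1/8,1/8]^2$ defines the arc
\[
f_p(t)=y(p)-\sqrt{1-(t-x(p))^2},\qquad t\in I.
\]
Order the arcs lexicographically by $(x(p),y(p))$. If $x(p)<x(p')$, then $f_p-f_{p'}$ is strictly increasing, because $z\mapsto-\sqrt{1-z^2}$ is strictly convex. If $x(p)=x(p')$ and $p\ne p'$, then $f_p-f_{p'}$ is a nonzero constant. So the arcs form an ordered family, and crossings are found by intersecting two circles. We maintain $\{f_p:p\in Q\}$ by Lemma~\ref{lem:curves}.

\smallskip\noindent\textbf{Queries.}
If $|x(q)|>7/8$, then for every $p\in Q$ both coordinates of $p-q$ exceed $3/4$ in absolute value, so $Q\cap D_q=\emptyset$. Otherwise $x(q)\in I$, and $p\in D_q$ if and only if
\[
f_p(x(q))\le y(q)\le y(p)+\sqrt{1-(x(q)-x(p))^2}.
\]
The second inequality always holds. This is clear if $y(q)\le-1/8$. If $y(q)>-1/8$, then both $p$ and $q$ lie in $[-1/8,1/8]^2$, so $p\in D_q$. Hence the curve reporting query $(x(q),y(q))$ yields exactly $Q\cap D_q$.
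\end{proof}

\section{Proving Lemma~\ref{lem:curves}: Dynamic curve reporting}\label{sec:curves}

Let $G\ge1$ be a nondecreasing function. A \emph{static solution with overhead $G$} preprocesses any $s\ge1$ curves of the family in $O(sG(s))$ time and space, and answers queries in $O(\log s+k)$ time. The next lemma makes a static solution dynamic, while applying it only to sets of polylogarithmic size.

\begin{lemma}\label{lem:transform}
Suppose there is a static solution with overhead $G$, and fix a constant $\delta\in(0,1/2]$. Given $N\ge4$, let $L=\lceil\log N\rceil$ and $G^*=G(16L^3)$. An initially empty set of curves that receives at most $N$ insertions can be maintained with $O(NG^*)$ space, $O(L^{3+3\delta}G^*)$ amortized insertion time, $O(L^{5+5\delta}G^*)$ deletion time, and $O(L+k)$ query time.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:curves}]
We start from brute force and apply Lemma~\ref{lem:transform} twice. The crossings of $s$ curves cut $I$ into $O(s^2)$ intervals. For each interval, store the curves from bottom to top. A query locates its interval by binary search and scans the list until a curve is too high. This is a static solution with overhead $s^3$.

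With this solution and $\delta=1/3$, Lemma~\ref{lem:transform} gives $O(NL^9)$ space and $O(L^{13})$ amortized insertion time. Inserting $s$ curves one by one, with $N=s+4$, gives a static solution with overhead $\log^{13}s$. We apply the lemma again to this solution, with $\delta\le\epsilon/6$. Now $G^*=O((\log\log N)^{13})$, which gives the required bounds with $N$ in place of $n$.

To keep $N=O(n+1)$, we work in phases. A phase that begins with $n_0$ curves sets $N=2n_0+4$, inserts these curves into an empty structure, and serves the next $\lfloor n_0/2\rfloor+1$ updates. The rebuilding costs $O(1)$ insertions per update of the preceding phase.
\end{proof}

The rest of this section proves Lemma~\ref{lem:transform}.

\subsection{The data structure}

Set
\[
d=\lceil L^\delta\rceil,\qquad b=dL^2,\qquad m=4db.
\]
Then $d\ge2$ and $m=4d^2L^2\le16L^3$. For a finite set $X$ of curves, its \emph{level} $\lambda_X(t)$ is the $b$-th smallest of the values $f(t)$, $f\in X$, counted with multiplicity. If $|X|<b$, we put $\lambda_X\equiv\infty$. Otherwise $\lambda_X$ is continuous.

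\paragraph{The tree.}
We store $S$ in the leaves of a B-tree, in the order $\prec$. A leaf holds at most $m$ curves. An internal node has between $d$ and $2d$ children, except that the root may have as few as two. A node that overflows is split as evenly as possible. Nodes are never merged, so a leaf may become empty.

A leaf receives at least $m/2$ insertions between its creation and its split. Hence there are $O(N/m)$ nodes other than the root. The number of nodes on a root-to-leaf path is always at most some $H=O(L/\log L)$, and therefore
\begin{equation}\label{eq:height}
H\log m=O(L).
\end{equation}
For a node $v$, let $S_v$ be the set of curves in the leaves of its subtree, and write $\lambda_v=\lambda_{S_v}$. The levels are not stored.

\paragraph{Pieces.}
Each internal node $v$ divides $I$ into closed intervals with disjoint interiors, at most as many as $v$ has children. With each interval $J$ it stores a child $u$, the \emph{leader}, and an \emph{exception list} $E\subseteq S_v\setminus S_u$ of at most $m$ curves. We call $(J,u,E)$ a \emph{piece}. Every piece satisfies the invariant
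\begin{equation}\label{eq:inv}
f(t)\ge\lambda_u(t)\qquad\text{for all } t\in J \text{ and all } f\in S_v\setminus(S_u\cup E).
\end{equation}
The \emph{piece of $v$ at $t$} is the leftmost piece whose interval contains $t$.

Each leaf and each exception list is equipped with the static solution. There are $O(N/m)$ pieces, so these sets have total size $O(N)$, and the space is $O(NG^*)$.

\subsection{Answering queries}

For a query $(t,y)$, we call the following procedure at the root. It reports the answers in $S_v$ and returns their number.

\begin{quote}
\textsc{Report}$(v)$. If $v$ is a leaf, query its static structure. Otherwise:
\begin{enumerate}
\item Find the piece $(J,u,E)$ of $v$ at $t$, and call \textsc{Report}$(u)$.
\item If that call reported fewer than $b$ curves, query the static structure of $E$.
\item If it reported at least $b$ curves, call \textsc{Report} on every other child of $v$.
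\end{enumerate}
\end{quote}

\paragraph{Correctness.}
By induction, Step~1 reports exactly the answers in $S_u$. If there are fewer than $b$, then $\lambda_u(t)>y$, so by~\eqref{eq:inv} all answers in $S_v\setminus S_u$ belong to $E$. Otherwise all children are searched. In both cases each answer is reported exactly once.

\paragraph{Query time.}
A node that executes Step~3 has at least $b$ answers in its subtree. Nodes of equal depth have disjoint subtrees, so at most $Hk/b$ nodes execute this step. The visited nodes decompose into downward paths that follow leaders, each starting at the root or at a child called in Step~3. There are at most $1+2dHk/b$ such paths.

Apart from $O(1)$ time per reported curve, a visited node costs $O(\log m)$ time. By~\eqref{eq:height}, a path costs $O(L)$. Since $b=dL^2$ and $H=O(L)$, the total time is
\[
O\bigl(k+(1+dHk/b)L\bigr)=O(L+k).
\]

\subsection{Handling updates}

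To \emph{refresh} an internal node is to compute its pieces from scratch. The following lemma is proved in Section~\ref{sec:refresh}.

\begin{lemma}\label{lem:refresh}
Suppose all internal nodes strictly below $v$ have valid pieces. Then $v$ can be refreshed in time $R=O(d^3mL^2G^*)$, including the static structures, so that each of its exception lists has at most $m/2$ curves.
\end{lemma}

\paragraph{Deletions.}
Remove the curve from its leaf, rebuild the static structure of that leaf, and refresh its ancestors from the bottom up. No other node is affected. The time is $O(HR)=O(d^5L^5G^*)$.

\paragraph{Insertions.}
Add the new curve $f$ to its leaf. There are two cases.

If the leaf overflows, split it, build static structures for both halves, and propagate the splits upward as usual. Then refresh, from the bottom up, all ancestors of the two new leaves and all new internal nodes. This takes $O(HR)$ time. We charge it to the at least $m/2$ insertions that the old leaf received.

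If the leaf does not overflow, rebuild its static structure and visit its ancestors from the bottom up. At an ancestor $v$, add $f$ to the list of every piece $(J,u,E)$ with $f\notin S_u$. This preserves~\eqref{eq:inv}, because an insertion cannot raise a level. If some list now has more than $m$ curves, refresh $v$. Otherwise, rebuild the static structures of the changed lists. Excluding refreshes, the work on the whole path takes $O(HdmG^*)$ time. A refresh of $v$ in this case follows at least $m/2$ insertions into its subtree since its previous refresh, and we charge it to them.

An insertion is charged $O(HR/m)$ at its leaf and $O(R/m)$ at each ancestor. Its amortized cost is therefore
\[
O(HdmG^*+HR/m)=O(d^3L^3G^*).
\]
Since $d=O(L^\delta)$, Lemma~\ref{lem:transform} follows.

\section{Proving Lemma~\ref{lem:refresh}: Refreshing a node}\label{sec:refresh}

Let $u_1,\dots,u_c$ be the children of $v$ in the order $\prec$, where $c\le2d$. Write $S_j=S_{u_j}$ and $\lambda_j=\lambda_{u_j}$, and define
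\[
B_j(t)=\{f\in S_j: f(t)<\lambda_j(t)\}.
\]
Note that $|B_j(t)|<b$, also when $\lambda_j\equiv\infty$. Let $\pi(t)$ be the smallest index $j$ that minimizes $\lambda_j(t)$.

\subsection{Defining the pieces}

\begin{observation}\label{obs:monotone}
The function $\pi$ is nondecreasing.
\end{observation}

\begin{proof}
Let $i<j$ and $t<t'$. It suffices to show that $\lambda_j(t)<\lambda_i(t)$ implies $\lambda_j(t')<\lambda_i(t')$. This is clear if either level is infinite, so assume both are finite. Since the family is ordered, $f(t')-f(t)\ge g(t')-g(t)$ for all $f\in S_i$ and $g\in S_j$. Hence there is a real $z$ such that $f(t')\ge f(t)+z$ for all $f\in S_i$, and $g(t')\le g(t)+z$ for all $g\in S_j$. It follows that
\[
\lambda_j(t')\le\lambda_j(t)+z<\lambda_i(t)+z\le\lambda_i(t').\qedhere
\]
\end{proof}

For $0\le i\le c$, let $\tau_i=\sup(\{\alpha\}\cup\{t\in I:\pi(t)\le i\})$. Then $\alpha=\tau_0\le\dots\le\tau_c=\beta$. For each $i$ with $\tau_{i-1}<\tau_i$, we create the piece $(J_i,u_i,E_i)$, where
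\[
J_i=[\tau_{i-1},\tau_i],\qquad
E_i=\bigcup_{j<i}B_j(\tau_{i-1})\ \cup\ \bigcup_{j>i}B_j(\tau_i).
\]
These intervals cover $I$, and $|E_i|<2db=m/2$.

We now verify~\eqref{eq:inv}. By Observation~\ref{obs:monotone}, $\pi=i$ in the interior of $J_i$. By continuity, $\lambda_i\le\lambda_j$ on all of $J_i$, for every $j$. Let $f\in S_j\setminus E_i$ with $j<i$. Then
\[
f(\tau_{i-1})\ge\lambda_j(\tau_{i-1})\ge\lambda_i(\tau_{i-1}),
\]
so at least $b$ curves $g\in S_i$ satisfy $g(\tau_{i-1})\le f(\tau_{i-1})$. For each of them $f-g$ is nondecreasing, so $g\le f$ throughout $J_i$. Thus $f\ge\lambda_i$ on $J_i$. The case $j>i$ is symmetric, starting from $\tau_i$.

\subsection{Computing the pieces}

We first show how to evaluate a level. Let $w$ be a node strictly below $v$, and let $t\in I$. Walk down from $w$, always moving to the leader of the piece at $t$. Let $C_w(t)$ be the union of the exception lists of these pieces and the set of curves in the leaf reached. It has at most $mH$ curves.

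\begin{observation}\label{obs:candidates}
Let $C=C_w(t)$. Every $f\in S_w\setminus C$ satisfies $f(t)\ge\lambda_C(t)$. Consequently, $\lambda_w(t)=\lambda_C(t)$.
\end{observation}

\begin{proof}
The first statement implies the second, since adding values that are at least the $b$-th smallest does not change the $b$-th smallest. We prove the first by induction. It is trivial for a leaf. Otherwise, let $(J,u,E)$ be the piece of $w$ at $t$, and let $C'=C_u(t)$, so that $C=C'\cup E$.

Let $f\in S_w\setminus C$. If $f\in S_u$, then $f(t)\ge\lambda_{C'}(t)$ by induction. If $f\notin S_u$, then $f(t)\ge\lambda_u(t)=\lambda_{C'}(t)$ by~\eqref{eq:inv} and induction. Finally, $\lambda_{C'}(t)\ge\lambda_C(t)$ because $C'\subseteq C$.
\end{proof}

By sorting each set $C_{u_j}(t)$ by value at $t$, we therefore obtain every $\lambda_j(t)$, every $B_j(t)$, and $\pi(t)$. We call this a \emph{probe} at $t$. It involves at most $M=2dmH$ curves. Since $\log M=O(\log m)$, it takes $O(M\log M)=O(dmL)$ time by~\eqref{eq:height}.

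\paragraph{Finding $\tau_i$.}
If $\pi(\alpha)>i$, then $\tau_i=\alpha$. If $\pi(\beta)\le i$, then $\tau_i=\beta$. Otherwise we maintain an open interval $(a,a')$, initially $(\alpha,\beta)$, with $\pi(a)\le i<\pi(a')$.

Given a set $Z$ of at most $M$ numbers, we can shrink $(a,a')$ until it contains none of them: sort the numbers that lie in it and do a binary search with $O(\log|Z|)$ probes. We call this \emph{narrowing by $Z$}. The sorting fits within the time bound for one probe. We narrow in two stages.

\begin{enumerate}
\item \emph{Fix the paths.} Walk down from each child $u_j$. At each internal node, narrow by the endpoints of its pieces. Then $(a,a')$ lies within a single piece, and we move to its leader. This takes $O(dH\log d)=O(dL)$ probes in total. Afterwards each set $C_{u_j}(t)$ is the same for all $t\in(a,a')$.

\item \emph{Fix the order.} Merge sort the union of these sets by height, as follows. In a merge, each curve finds its rank in the other list by binary search, and all searches at one depth of the recursion advance together. The sort thus consists of $O(\log^2M)$ rounds of at most $M$ comparisons each.

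Before a round, narrow by the crossings of the pairs to be compared. Each comparison then has the same strict outcome throughout $(a,a')$, and we read it off at the midpoint. This takes $O(\log^3M)=O(L)$ probes in total.
\end{enumerate}

The interval only shrinks, so all outcomes hold throughout the final $(a,a')$. By transitivity, the sorted curves have one strict vertical order there. By Observation~\ref{obs:candidates}, this order determines $\pi$, which is therefore constant on $(a,a')$. One more probe, at the midpoint, gives its value. If the value is at most $i$, then $\tau_i=a'$. Otherwise $\tau_i=a$.

\paragraph{Running time.}
Each of the $O(d)$ values $\tau_i$ takes $O(dL)$ probes, and one further probe at each $\tau_i$ gives the exception lists. The total time is $O(d^2L\cdot dmL)=O(d^3mL^2)$. Building the static structures adds $O(dmG^*)$. This proves Lemma~\ref{lem:refresh} and completes the proof of Theorem~\ref{thm:main}.

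\section{Concluding remarks}\label{sec:conclusion}

We have reproved the dynamic reporting theorem of~\cite{WZ25} with a single search tree structure, applied twice. The shallow cutting algorithm and the emptiness structure of that paper are separate results, which we do not reprove. Our argument has two further consequences.

\paragraph{Linear space.}
The static structures in Lemma~\ref{lem:transform} hold $O(N)$ curves in total, and only \textsc{Report} queries them. For unit disks we may therefore skip the first application of the lemma and use the static UDRR structure of~\cite{AC09,CT16}. On $s$ points it has $O(s)$ space, $O(s\log s)$ deterministic preprocessing time, and $O(\log s+k)$ query time. At the price of this citation, Theorem~\ref{thm:main} holds with $O(n)$ space.

\paragraph{Halfplanes.}
After a rotation by a multiple of $90^\circ$, any closed halfplane has the form $\{p: y(p)-t\,x(p)\le y\}$ with $|t|\le1$. The functions $t\mapsto y(p)-t\,x(p)$ on $[-1,1]$ form an ordered family under the lexicographic order of the points. Lemma~\ref{lem:curves} thus gives the bounds of Theorem~\ref{thm:main} for dynamic halfplane range reporting, for which Chan~\cite{Chan12} obtained $O(\log n+k)$ query time using shallow cuttings.

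\begin{thebibliography}{99}
\small

\bibitem{AC09} P.~Afshani and T.~M. Chan. Optimal halfspace range reporting in three dimensions. In \emph{Proc. SODA}, pages 180--186, 2009.

\bibitem{ACHM19} P.~K. Agarwal, R.~Cohen, D.~Halperin, and W.~Mulzer. Dynamic maintenance of the lower envelope of pseudo-lines. arXiv:1902.09565, 2019.

\bibitem{BS23} S.~de Berg and F.~Staals. Dynamic data structures for $k$-nearest neighbor queries. \emph{Computational Geometry}, 111, 2023. arXiv:2109.11854.

\bibitem{Chan01} T.~M. Chan. Dynamic planar convex hull operations in near-logarithmic amortized time. \emph{J. ACM}, 48:1--12, 2001.

\bibitem{Chan10} T.~M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. \emph{J. ACM}, 57(3), Article 16, 2010.

\bibitem{Chan12} T.~M. Chan. Three problems about dynamic convex hulls. \emph{Int. J. Comput. Geom. Appl.}, 22:341--364, 2012.

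\bibitem{Chan20} T.~M. Chan. Dynamic geometric data structures via shallow cuttings. \emph{Discrete Comput. Geom.}, 64:1235--1252, 2020.

\bibitem{CT16} T.~M. Chan and K.~Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. \emph{Discrete Comput. Geom.}, 56:866--881, 2016.

\bibitem{Cha86} B.~Chazelle. Filtering search: A new approach to query-answering. \emph{SIAM J. Comput.}, 15:703--724, 1986.

\bibitem{CE85} B.~Chazelle and H.~Edelsbrunner. Optimal solutions for a class of point retrieval problems. \emph{J. Symbolic Comput.}, 1:47--56, 1985.

\bibitem{KMRSS20} H.~Kaplan, W.~Mulzer, L.~Roditty, P.~Seiferth, and M.~Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. \emph{Discrete Comput. Geom.}, 64:838--904, 2020.

\bibitem{Meg83} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM}, 30:852--865, 1983.

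\bibitem{Meg85} N.~Megiddo. Partitioning with two lines in the plane. \emph{J. Algorithms}, 6:430--433, 1985.

\bibitem{Ove83} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.

\bibitem{OvL81} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.}, 23:166--204, 1981.

\bibitem{WZ25} H.~Wang and Y.~Zhao. Dynamic unit-disk range reporting. In \emph{Proc. STACS}, LIPIcs 327, Article 76, 2025. Full version: arXiv:2501.00120.

\end{thebibliography}

\end{document}
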